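\documentclass[3p,times]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\R}{{\mathord{\mathbb R}}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\rme}{{\rm e}}
\newcommand{\vep}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\bn}{\bar{n}}
\newcommand{\fbec}{f_{\rm BE}}
\newcommand{\ftbec}{\tilde{f}_{\rm BE}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tY}{\tilde{Y}}
\newcommand{\loc}{{\rm loc}}

\begin{document}

\begin{frontmatter}

\title{Optimal Smoothing for the Linearized Three-Wave Collision Operator and Stability of Condensed Equilibria in the bosonic Boltzmann--Nordheim Equation}
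\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Boltzmann--Nordheim equation for a homogeneous and isotropic Bose fluid near an equilibrium with condensate density $\bn>0$. Bandyopadhyay and Lukkarinen proved that, for a finite time, the linearized three-wave operator raises the exponent of H\"older continuous data by a small amount. We determine the smoothing exactly: for every perturbation of finite energy and every time $t$, the local regularity at energy $x$ increases by $8\bn t/\sqrt{x}$ derivatives and no more, in the whole Besov scale. We also prove a weighted H\"older estimate with this exponent which is uniform at small and large energies, decays exponentially in time, and needs no continuity of the data. As an application, we show that the condensed equilibria are exponentially stable for the nonlinear equation with both three-wave and four-wave collisions: small H\"older perturbations give rise to unique global classical solutions.
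\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

Below its critical temperature a Bose gas consists of a normal fluid and a condensate, and the two components exchange particles while the gas relaxes. For weak interactions, kinetic theory describes this exchange by a three-wave collision operator. Suppose that the state is spatially homogeneous and isotropic, so that it depends only on the energy $x>0$. Linearizing this operator around the critical Bose--Einstein distribution $\fbec(x)=(\rme^x-1)^{-1}$, with condensate density $\bn>0$, gives
\begin{align}
\frac{\rmd}{\rmd t}\psi_t&=-\bn L_3\psi_t,\qquad L_3\psi(x)=\int_0^\infty\rmd y\,K_3(x,y)\big(\psi(x)-\psi(y)\big),\label{eq:lin}\\
K_3(x,y)&=\frac{4y}{x^{3/2}}\,\frac{\sinh^2(x/2)}{\sinh^2(\max(x,y)/2)}\,\big(1+\fbec(|x-y|)+\fbec(x+y)\big).\label{eq:K3}
\end{align}
This is the operator studied by Bandyopadhyay and Lukkarinen in \cite{BL}; see Appendix \ref{app:kernel} for the present form of the kernel. It has a point singularity at $x=0$ and a line singularity at $x=y$.

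The main theorem of \cite{BL} concerns weighted H\"older data of exponent $\gamma_0\in(0,1/8]$. It states that, up to some time $T^*$, the exponent increases by an amount which is less than $1/8$ and is exponentially small at high energies. As remarked there, the time interval can be prolonged by iteration, at the price of growing constants.

In this paper we settle the question of how much smoothing takes place. Theorem \ref{thm:exact} states that, for all data of finite energy and all times,
\[
\psi_0\ \text{has local regularity } s(x)\quad\Longleftrightarrow\quad \psi_t\ \text{has local regularity } s(x)+\frac{8\bn t}{\sqrt x}\,.
\]
Regularity may be measured in any Besov space, and nothing is lost in the exponent in either direction. Theorem \ref{thm:global} is the corresponding global estimate. It contains the main theorem of \cite{BL}, with $T^*=\infty$, with an exponentially decaying constant, and with the optimal exponent. It also allows discontinuous data, and it shows that the solution immediately becomes Lipschitz in $\sqrt x$ at the origin. The purpose for which smoothing was sought in \cite{BL} was a perturbation theory for the nonlinear equation. We carry this out in Theorem \ref{thm:nonlinear}.

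The value of the exponent is easy to guess. Near the diagonal $K_3\approx 4x^{-1/2}|x-y|^{-1}$, so the symbol of $L_3$ is $8x^{-1/2}\ln|p|$ up to terms of order zero, and a wave packet of frequency $p$ located at $x$ should be damped by the factor $|p|^{-8\bn t/\sqrt x}$. Our proof divides out this factor in a Littlewood--Paley decomposition. What remains is an ordinary differential equation with a bounded generator, which can be solved backward as well as forward in time. The two ends of the energy axis are treated by maximum principles.

The closest earlier results, apart from \cite{BL}, are due to Escobedo. For the homogeneous operator which approximates $L_3$ at low energies, he constructed the fundamental solution by Mellin transform in \cite{E1}. Its singularity on the diagonal already displays an exponent which is linear in time. For the same model, \cite{E3} contains an expansion at the origin with the powers that appear in (\ref{eq:mainc}) below, and a logarithmic gain of Sobolev regularity for the equation with a source. Global solutions of (\ref{eq:lin}) itself, their limits at the origin and their convergence to equilibrium are obtained in \cite{E2}. (The arXiv version of \cite{E2} also asserts local Lipschitz continuity at all positive times for bounded integrable data. The step function example in Section \ref{sec:smoothing} shows that this particular assertion cannot hold in that generality.)

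Several of our tools are borrowed. The monotonicity of $K_3$ in its first argument, and its use for comparing differences, come from \cite[Lemma 3.1]{BL}. We use almost diagonal operators in the manner of \cite{FJ}, spaces of variable smoothness as in \cite{AH}, and an analytic form of the proof of Harris' theorem in \cite{HM}. Solving a nonlinear equation by maximal regularity in a supremum norm in time goes back to \cite{DG}.

The paper is organized as follows. Section \ref{sec:semigroup} recalls the semigroup and lists the properties of the kernel. Section \ref{sec:smoothing} contains the two smoothing theorems, and Section \ref{sec:nonlinear} the nonlinear result. The computations involving $K_3$ are in Appendix \ref{app:kernel}, and those involving the nonlinear collision operators are in Appendix \ref{app:collision}. First, however, we describe the nonlinear problem.

\subsection{The nonlinear problem and its linearization}

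The mass and the energy of a normal fluid with distribution $f$ are $\rho[f]=\int_0^\infty x^{1/2}f\,\rmd x$ and $e[f]=\int_0^\infty x^{3/2}f\,\rmd x$. Choose the unit of energy so that $e[f_0]=e[\fbec]$, and write the total mass as $\rho[\fbec]+\bn$. The model of Semikoz and Tkachev \cite{ST}, in the mass conserving formulation of \cite{BL}, is
\begin{align}\label{eq:nonlin}
\partial_tf_t=\mcC_4[f_t]+n(t)\,\mcC_3[f_t],\qquad n(t)=\bn-\rho[f_t-\fbec].
\end{align}
Here $n(t)$ is the condensate density. With $\tilde f=1+f$, $f_j=f(x_j)$ and $x_1=x_2+x_3-x_0$, the collision operators are
\begin{align}
\mcC_4[f](x_0)&=\int_{x_1,x_2,x_3>0}\rmd x_2\rmd x_3\,\min_{0\le j\le3}\sqrt{x_j/x_0}\ \big[\tilde f_0\tilde f_1f_2f_3-f_0f_1\tilde f_2\tilde f_3\big],\label{eq:C4}\\
\mcC_3[f](x)&=\frac2{\sqrt x}\int_0^x\rmd y\,J(y,x-y)-\frac4{\sqrt x}\int_0^\infty\rmd z\,J(x,z),\label{eq:C3}
\end{align}
where $J(y,z)=f(y)f(z)-f(y+z)(1+f(y)+f(z))$. Both operators vanish at $\fbec$. Substituting $f_t=\fbec+R\psi_t$, with $R(x)=x\fbec(x)\ftbec(x)$, gives
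\begin{align}\label{eq:pert}
\partial_t\psi_t+L\psi_t=Q[\psi_t],\qquad L=\bn L_3+L_4,\qquad L_i=-R^{-1}D\mcC_i[\fbec]R,
\end{align}
where $Q$ consists of quadratic and cubic terms.

The exchange of mass with the condensate depends on the behavior $f_t(x)\simeq a(t)/x$ at the origin, as analyzed by Spohn \cite{Spohn}. Global measure solutions of the isotropic Boltzmann--Nordheim equation, and their convergence to equilibrium, are due to Lu \cite{Lu04,Lu05}. An algebraic rate was obtained in \cite{CL}; see \cite{LL} for recent work on degenerate cross sections, and \cite{CE} for weak solutions of the three-wave system. These results cover large data but give neither uniqueness nor pointwise information. Classical solutions with the $1/x$ singularity were constructed in \cite{E4}, locally in time and for special data, for the wave turbulence version of the three-wave equation. The Bose case is left open there. For a different, space dependent model coupled to a Gross--Pitaevskii equation, stability was proved in \cite{AN}.

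Our result for (\ref{eq:nonlin}) gives global existence, uniqueness, the behavior $a(t)/x$, and exponential relaxation. It is perturbative, and uniqueness is proved among classical solutions. The exact smoothing law is claimed only for the linear equation (\ref{eq:lin}).

\section{The Semigroup in Weighted Lebesgue Spaces}\label{sec:semigroup}

All functions are real. We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on the fixed parameters, and $A\asymp B$ if also $B\lesssim A$. We use throughout
\[
\ell(x)=\min(x,1),\qquad \varpi(x)=\frac{1+x}{\sqrt x},\qquad \nu(\rmd x)=x^{5/2}\fbec(x)\ftbec(x)\,\rmd x .
\]
The measure $\nu$ is finite. We denote the $\nu$-average of $\psi$ by $\mean\psi$, and the scalar product of $L^2(\nu)$ by $(\cdot,\cdot)$. Since $\int\psi\,\rmd\nu=e[R\psi]$, the space $L^1(\nu)$ consists of the perturbations of finite energy.

The measure $\nu(\rmd x)K_3(x,y)\rmd y$ is symmetric. As in \cite{BL}, $L_3$ denotes the self-adjoint operator in $L^2(\nu)$ associated with the form
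\[
\mcE(\phi,\psi)=\frac12\iint\nu(\rmd x)\,\rmd y\,K_3(x,y)\big(\phi(x)-\phi(y)\big)\big(\psi(x)-\psi(y)\big)
\]
on its maximal domain, where it is closed by Fatou's lemma. If $\psi$ and $x\mapsto\int K_3(x,y)|\psi(x)-\psi(y)|\rmd y$ both belong to $L^2(\nu)$, then Fubini's theorem shows that $\psi\in D(L_3)$ and that $L_3\psi$ is given by (\ref{eq:lin}).

Composition with a normal contraction decreases the form. Hence $S(t)=\rme^{-tL_3}$ preserves positivity, is a contraction in $L^\infty$, and extends to a strongly continuous contraction semigroup in $L^1(\nu)$ \cite[Sections 1.3--1.4]{Davies}. It preserves constants and averages.

It follows directly from (\ref{eq:K3}) that
\begin{align}\label{eq:Ksize}
K_3(x,y)\asymp\frac{y}{x^{3/2}}\Big(1+\frac1{|x-y|}\Big)\times
\begin{cases}1,&y<x,\\ \rme^{x-y}\,\ell(x)^2/\ell(y)^2,&y>x.\end{cases}
\end{align}
In particular, $L_3\vphi$ is bounded for $\vphi\in C_c^\infty(0,\infty)$. Duality therefore defines $L_3\psi$ as a distribution for each $\psi\in L^1(\nu)$. By density, $\psi_t=S(\bn t)\psi_0$ solves (\ref{eq:lin}) in the sense of distributions for every $\psi_0\in L^1(\nu)$.

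The following lemma is proved in Appendix \ref{app:kernel}.

\begin{lemma}\label{lem:kernel}
Let $0<\alpha<1$ and $0<\mu<1$. Let $V\in C^1[0,\infty)$ satisfy $|V'|\lesssim V$ and $V\asymp\rme^{\mu x}(1+x)^{-k}$ for some $k\ge0$, and put $W=x^{-\alpha}+V$.

i) The derivative $\partial_xK_3(x,y)$ has the sign of $y-x$.

ii) For fixed $c\in(0,1/2]$ and $n\ge1$, we have $\ell(x)^n|\partial_x^nK_3|\lesssim K_3$ if $|y-x|\ge c\ell(x)$, and
\[
\int_{|y-x|\ge c\ell(x)}K_3(x,y)\,\rmd y\asymp\varpi(x),\qquad
\int_{|y-x|\ge c\ell(x)}K_3(x,y)W(y)\,\rmd y\lesssim x^{-1/2}W(x).
\]

iii) For $-1<s<1$ we have $L_3x^s=\sigma_sx^{s-1/2}+E_s(x)$, where $|E_s|+x|E_s'|\lesssim\sqrt x\,(1+x^s)$ on $(0,1]$. The constant $\sigma_s$ is positive if $s<0$.

iv) There are $c,C>0$ such that $L_3W\ge cW-C$ and $L_3V\ge c\sqrt x\,V-C$.
\end{lemma}

\section{Optimal Smoothing in Spaces of Variable Order}\label{sec:smoothing}

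We first state the two smoothing theorems and the local estimate on which they rest, and deduce the first theorem. The subsections then contain the proof of the local estimate and of the second theorem.

Let $(\Delta_j)_{j\ge0}$ be a smooth dyadic Littlewood--Paley decomposition on $\R$, with $\Delta_j$ supported at frequencies $2^{j-1}\le|p|\le2^{j+1}$ for $j\ge1$. Let $I\subset(0,\infty)$ be open, $s:I\to\R$ locally Lipschitz, and $1\le p,q\le\infty$. A function $\psi\in L^1_\loc(0,\infty)$ belongs to $B^{s}_{p,q,\loc}(I)$ if, for every compact $J\subset I$,
\[
\Big(\norm{2^{js(\cdot)}\Delta_j(\vphi\psi)}_{L^p(J)}\Big)_{j\ge0}\in\ell^q ,
\]
where $\vphi\in C_c^\infty(0,\infty)$ equals one near $J$. The choice of $\vphi$ is immaterial, because the kernels of $\Delta_j$ decay rapidly. For constant $s$ these are the usual local Besov spaces. They are the Sobolev spaces $H^s_\loc$ if $p=q=2$, and the H\"older spaces $C^s_\loc$ if $p=q=\infty$ and $s>0$ is not an integer.

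\begin{theorem}\label{thm:exact}
Let $\psi_0\in L^1(\nu)$, $t>0$ and $\psi_t=S(\bn t)\psi_0$. For all $I,s,p,q$ as above,
\[
\psi_0\in B^{s}_{p,q,\loc}(I)\quad\Longleftrightarrow\quad\psi_t\in B^{s_t}_{p,q,\loc}(I),\qquad s_t(x)=s(x)+\frac{8\bn t}{\sqrt x}.
\]
The same holds for every distributional solution of (\ref{eq:lin}) in $C([0,t];L^1(\nu))$.
\end{theorem}

Thus the singular support never changes. If $\psi_0$ is the indicator function of $(0,x_0)$, the local H\"older exponent of $\psi_t$ at $x_0$ is exactly $8\bn t/\sqrt{x_0}$. If $\psi_0=|x-x_0|^{\gamma_0}$ with $0<\gamma_0\le1$, it is exactly $\gamma_0+8\bn t/\sqrt{x_0}$.

For the global estimate we need a distance and a family of moduli of continuity. For $0<x<y$ and $0<\gamma\le2$, put
\[
d(x,y)=\min\Big(1,\frac{y-x}{\ell(x)}\Big),\qquad \omega_\gamma(d)=\int_0^1\min(1,d/r)\,r^{\gamma-1}\rmd r .
\]
Then $\omega_\gamma(d)\le d^\gamma/(\gamma(1-\gamma))$ if $\gamma<1$, $\omega_1(d)=d\ln(\rme/d)$, and $\omega_\gamma(d)\le d/(\gamma-1)$ if $\gamma>1$.

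\begin{theorem}\label{thm:global}
Let $0<\alpha<1$, $0<\mu<1$, $0\le\gamma_0\le1$ and $W(x)=x^{-\alpha}+\rme^{\mu x}$. There are $C,\lambda>0$ with the following property. Suppose that $\psi_0$ is measurable and
\begin{align}\label{eq:hyp}
|\psi_0(x)-\psi_0(y)|\le\big(W(x)+W(y)\big)\,d(x,y)^{\gamma_0},\qquad 0<x<y.
\end{align}
Then $\psi_t=S(\bn t)\psi_0$ is continuous on $[0,\infty)$ for all $t>0$. With $\hat t=\min(\bn t,1)$ and $\gamma_t(y)=\min(2,\gamma_0+8\bn t/\sqrt y)$, we have for all $t>0$ and $0<x<y$
\begin{align}
|\psi_t(x)-\mean{\psi_0}|&\le C\rme^{-\lambda\bn t}\big((\hat t^2+x)^{-\alpha}+\rme^{\mu x}\big),\label{eq:maina}\\
|\psi_t(x)-\psi_t(y)|&\le C\rme^{-\lambda\bn t}\big(W(x)+W(y)\big)\,\omega_{\gamma_t(y)}\big(d(x,y)\big),\label{eq:mainb}\\
|\psi_t(x)-\psi_t(y)|&\le C\rme^{-\lambda\bn t}\,\hat t^{\,-1-2\alpha}\big(\sqrt y-\sqrt x\big)\qquad\text{if }y\le\hat t^2.\label{eq:mainc}
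\end{align}
\end{theorem}

Let us see why this contains Theorem 3.2 of \cite{BL}. The factor $1-\rme^{-\kappa r}$ used there is comparable to $d$. Up to a constant, the data admitted there satisfy (\ref{eq:hyp}) with the parameters $(\alpha,\mu,\gamma_0)$ of that paper, and also with $(\alpha,c_0\mu,0)$; for $d=1$, compare both values of $\psi_0$ with $\psi_0(1)$. The gain obtained there is at most $\bn t/(8\max(1,x))$. The bound of \cite{BL} therefore follows for all times, from (\ref{eq:mainb}) with the first set of parameters if $d<1$, and from (\ref{eq:maina}) with the second set if $d=1$.

We now set up the local estimate. Given $x_0>0$, let $\ell_0$ be the power of two with $\ell(x_0)/16<\ell_0\le\ell(x_0)/8$, and put $x(\xi)=x_0+\ell_0\xi$. Fix $\chi\in C_c^\infty(-3,3)$ with $\chi=1$ on $[-2,2]$. Fix also a smooth map $\pi:\R\to[-4,4]$ which has bounded derivatives and is the identity on $[-3,3]$. Define
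\begin{align*}
a(\xi)&=8\sqrt{x_0/x(\pi(\xi))}\in[6,12],\\
H[\psi]&=\int_{-4}^4|\psi(x(\xi))|\,\rmd\xi+\sqrt{x_0}\sup_{|\xi|\le3}\int_{|y-x(\xi)|\ge\ell_0/2}K_3(x(\xi),y)|\psi(y)|\,\rmd y .
\end{align*}
By (\ref{eq:Ksize}), $H[\psi]\le C(x_0)\norm\psi_{L^1(\nu)}$. By Lemma \ref{lem:kernel} ii), $H[W]\lesssim W(x_0)$ uniformly in $x_0$.

We allow a potential $P(x)=b_0+b_1\sqrt x$, where $-\lambda_0\le b_0\le1$ and $0\le b_1\le\bar b$. Here $\bar b$ is arbitrary and fixed, and $\lambda_0>0$ is a small absolute constant chosen in Appendix \ref{app:kernel}. Consider a distributional solution of
\begin{align}\label{eq:withP}
\partial_t\psi_t+L_3\psi_t+P\psi_t=g_t,\qquad t_0\le t\le t_0+T\sqrt{x_0},
\end{align}
with $\psi$ continuous and $g$ piecewise continuous in $L^1(\nu)$. For $t=t_0+\tau\sqrt{x_0}$, put
\[
v(\tau,\xi)=\chi(\xi)\psi_t(x(\xi)),\qquad G(\tau,\xi)=\sqrt{x_0}\,\chi(\xi)g_t(x(\xi)),\qquad H=\sup_tH[\psi_t].
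\]
Finally, let $\norm v_s$ be the norm of $(2^{js(\cdot)}\Delta_jv)_j$ in $\ell^q(L^p(\R))$.

\begin{proposition}\label{prop:local}
The following estimates hold with constants independent of $x_0$, $t_0$ and $P$.

i) Let $g=0$, and let $s$ be a bounded Lipschitz function on $\R$ with $s+Ta\le-1$ outside $(-1,1)$. Then
\[
\norm{v(\tau)}_{s+\tau a}\lesssim\norm{v(0)}_s+H\quad(0\le\tau\le T),\qquad
\norm{v(0)}_s\lesssim\rme^{C(1+x_0)T}\big(\norm{v(T)}_{s+Ta}+H\big).
\]

ii) Let $T=1$ and $0<\gamma<1$. Then, for $0<|\xi|\le1/2$,
\[
|v(1,\xi)-v(1,0)|\lesssim|\xi|^\gamma\Big(1+\frac{\ln(1/|\xi|)}{1+x_0}\Big)^{-1}\Big(\norm{v(0)}_\infty+H+\frac{\sup_\tau\norm{G(\tau)}_{C^\gamma}}{1+x_0}\Big).
\]
\end{proposition}

For the rest of this section we rescale time so that $\bn=1$.

\begin{proof}[Proof of Theorem \ref{thm:exact}]
It is enough to work near a point $x_0\in I$. Take $t_0=0$, $P=0$ and $T=t/\sqrt{x_0}$, so that $Ta(\xi)=8t/\sqrt{x(\xi)}$ for $|\xi|\le3$. Choose $\delta\in(0,1)$ with $x([-\delta,\delta])\subset I$. There is a bounded Lipschitz function $\tilde s$ on $\R$ such that
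\[
\tilde s(\xi)=s(x(\xi))\ \text{ for }|\xi|\le\delta/2,\qquad \tilde s(\xi)\le s(x(\xi))\ \text{ for }|\xi|\le\delta,\qquad \tilde s+Ta\le-2\ \text{ for }|\xi|\ge\delta .
\]
Since $\norm{\Delta_jv}_p\lesssim2^j\norm v_1$, the region $|\xi|\ge\delta$ makes a finite contribution to both $\norm{v(0)}_{\tilde s}$ and $\norm{v(T)}_{\tilde s+Ta}$. Passing from $x$ to $\xi$ merely shifts the index $j$. Hence the left side of the asserted equivalence makes the first norm finite, and the right side makes the second finite. By Proposition \ref{prop:local} i), each of the two norms is finite if the other one is. Restricting to $|\xi|\le\delta/2$ proves both implications.
\end{proof}

\subsection{The Local Estimate: The Proof of Proposition \ref{prop:local}}

The next lemma, proved in Appendix \ref{app:kernel}, says that the localized operator is almost diagonal.

\begin{lemma}\label{lem:localize}
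There are a number $\kappa\asymp1+x_0$ and a pseudodifferential operator $A$ on $\R$, with symbol in a fixed bounded subset of $S^1_{1,0}$, with the following properties. For $\psi\in L^1(\nu)$ and $v=\chi\,\psi(x(\cdot))$,
\begin{align}\label{eq:localize}
\sqrt{x_0}\,\chi\,\big((L_3+P)\psi\big)(x(\cdot))=\kappa v+Av-F,\qquad \norm F_\infty+\norm F_{C^N[-3/2,3/2]}\le C_NH[\psi],
\end{align}
where $F$ is supported in $[-4,4]$. Moreover,
\begin{align}\label{eq:diag}
\Delta_jAv=(j\ln2)\,a\,\Delta_jv+\sum_kT_{jk}\Delta_kv,\qquad |T_{jk}(\xi,\eta)|\le C_N\frac{2^{-N|j-k|}\,2^j}{(1+2^j|\xi-\eta|)^N},
\end{align}
where $T_{jk}(\xi,\eta)$ is the kernel of $T_{jk}$. Here $N$ is arbitrary, and the constants do not depend on $x_0$ or $P$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:local}]
We use the weights $w_j(\tau,\xi)=c_j2^{j\sigma(\tau,\xi)}$, where $\sigma=s+\tau\hat a$. In case i) we take $c_j=1$ and $\hat a=a$. In case ii) we take $p=q=\infty$, $c_j=1+j/\kappa$ and $\hat a=1$. We then choose a Lipschitz function $s\le\gamma-1$ which equals $\gamma-1$ on $[-1/2,1/2]$ and $-2$ outside $(-1,1)$.

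In both cases there is $M$ such that
\begin{align}\label{eq:ratio}
w_j(\tau,\xi)\lesssim2^{M|j-k|}\big(1+2^j|\xi-\eta|\big)^M\,w_k(\tau,\eta).
\end{align}
Indeed, $2^{j|\sigma(\tau,\xi)-\sigma(\tau,\eta)|}$ is bounded if $|\xi-\eta|\le2^{-j/2}$, since $\sigma$ is Lipschitz. Otherwise it is at most $(2^j|\xi-\eta|)^{4\norm\sigma_\infty}$.

By Lemma \ref{lem:localize}, the functions $U_j=w_j\Delta_jv$ satisfy
\begin{align}\label{eq:ODE}
\partial_\tau U_j+\big(\kappa+(j\ln2)(a-\hat a)\big)U_j=w_j\Delta_j(F+G)-\sum_kw_jT_{jk}\big(w_k^{-1}U_k\big).
\end{align}
By (\ref{eq:diag}), (\ref{eq:ratio}) and Young's inequality, the last sum defines a bounded operator on $\ell^q(L^p)$, uniformly in $\tau$. The sequence $(w_j\Delta_jF)_j$ has norm $O(H)$. To see this, use $w_j\lesssim(1+j)2^{-j}$ and $\norm{\Delta_jF}_p\lesssim H$ outside $(-1,1)$. On $[-1,1]$, use the local smoothness of $F$, which gives $|\Delta_jF|\le C_N2^{-jN}H$.

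In case i), the coefficient on the left of (\ref{eq:ODE}) is the constant $\kappa>0$. Gr\"onwall's inequality, used forward and backward in time, gives the two estimates. In case ii) the coefficient is at least $\kappa+j$, whereas $|w_j\Delta_jG|\lesssim(1+j/\kappa)\norm G_{C^\gamma}$. The contribution of $G$ to the Duhamel formula is therefore $O(\kappa^{-1}\sup_\tau\norm G_{C^\gamma})$. Also $w_j(0,\cdot)\lesssim1$, so that
\begin{align}\label{eq:Uii}
\sup_j\norm{U_j(1)}_\infty\lesssim\norm{v(0)}_\infty+H+\kappa^{-1}\sup_\tau\norm{G(\tau)}_{C^\gamma}.
\end{align}

Gr\"onwall's inequality requires the norms to be finite beforehand. To arrange this, first multiply $c_j$ by $\min(1,2^{M'(n-j)})$, with $M'=\norm\sigma_\infty+3$. The norms are then bounded in $\tau$ because $v$ is bounded in $L^1$, and (\ref{eq:ratio}) holds with constants independent of $n$. The estimates follow by monotone convergence as $n\to\infty$.

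It remains to pass to differences. Write $\Delta_j=\tilde\Delta_j\Delta_j$, where $\tilde\Delta_j=\sum_{|k-j|\le1}\Delta_k$. Differentiating the kernel of $\tilde\Delta_j$ and using (\ref{eq:ratio}) gives $w_j|\partial_\xi\Delta_jv|\lesssim2^j\norm{U_j}_\infty$. Hence, in both cases,
\begin{align}\label{eq:sum}
|v(\tau,\xi)-v(\tau,0)|\lesssim\sup_j\norm{U_j(\tau)}_\infty\sum_{j\ge0}\min(1,2^j|\xi|)\sup_{\eta\text{ between }0\text{ and }\xi}w_j(\tau,\eta)^{-1},
\end{align}
provided that $\sigma(\tau,\cdot)>0$ on $[-1/2,1/2]$ and $|\xi|\le1/2$. The series $\sum_j\Delta_jv$ then converges uniformly on this interval and defines the continuous representative of $v$. In case ii), $w_j(1,\eta)=c_j2^{j\gamma}$ there. Since $c_n/c_j\lesssim1+|j-n|$, the sum in (\ref{eq:sum}) is $O(2^{-n\gamma}/c_n)$, where $2^{-n}\asymp|\xi|$. Together with (\ref{eq:Uii}), this proves ii).
\end{proof}

\subsection{Relaxation and the Global H\"older Estimate}

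Averaging (\ref{eq:hyp}) over one variable gives $|\psi_0-\mean{\psi_0}|\lesssim W$. In proving Theorem \ref{thm:global} we may thus assume that $|\psi_0|\le W$.

Any such function is an $L^1(\nu)$-limit of functions in $C_c^\infty(0,\infty)$ with the same bound. For the two maximum principle arguments below it is therefore enough to consider $\psi_0\in C_c^\infty(0,\infty)$. Then $\psi$ is bounded. By Proposition \ref{prop:local} i), it is also bounded in every $C^N_\loc(0,\infty)$ on finite time intervals. By interpolation it is continuous in time with values in these spaces, and by the equation it is continuously differentiable.

\begin{lemma}\label{lem:relax}
There is $\lambda\in(0,\lambda_0]$ such that $|\psi_0|\le W$ implies $|\psi_t-\mean{\psi_0}|\lesssim\rme^{-\lambda t}W$.
\end{lemma}

\begin{proof}
Put $\iota(x,y)=\int\min(K_3(x,z),K_3(y,z),1)\,\rmd z$. This is bounded away from zero on compact subsets of $(0,\infty)^2$. Since $W$ tends to infinity at both ends, Lemma \ref{lem:kernel} iv) provides $c,N>0$ such that
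\begin{align}\label{eq:harris}
L_3W(x)+L_3W(y)+N\iota(x,y)\ge c\big(W(x)+W(y)\big)+1 .
\end{align}
Take $\lambda<\min(c,1/N,\lambda_0)$. We claim that $\psi_t(x)-\psi_t(y)<\rme^{-\lambda t}(N+W(x)+W(y))$ for all $t,x,y$. Averaging over either variable then proves the lemma.

If the claim fails, then, $\psi$ being bounded, there are a first time $t>0$ and points $x\ne y$ at which equality holds. Comparing with the pairs $(z,y)$ and $(x,z)$ shows that the functions
\[
\Phi_1(z)=\rme^{\lambda t}\big(\psi_t(x)-\psi_t(z)\big)-W(x)+W(z),\qquad
\Phi_2(z)=\rme^{\lambda t}\big(\psi_t(z)-\psi_t(y)\big)-W(y)+W(z)
\]
are non-negative. Their sum is $N+2W(z)\ge N$. Integrating them against $K_3(x,z)$ and $K_3(y,z)$, respectively, we get
\[
\rme^{\lambda t}\big(L_3\psi_t(x)-L_3\psi_t(y)\big)\ge L_3W(x)+L_3W(y)+N\iota(x,y).
\]
On the other hand, comparing time derivatives at the first time of contact shows that the left side is at most $\lambda(N+W(x)+W(y))$. This contradicts (\ref{eq:harris}).
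\end{proof}

For bounded $\phi$ with zero average, the lemma gives $(\phi,S(t)\phi)\le C_\phi\rme^{-\lambda t}$. By the spectral theorem and density, we recover the spectral gap of \cite[Theorem 2.2]{BL}:
\begin{align}\label{eq:gap}
(\psi,L_3\psi)\ge\lambda(\psi,\psi)\qquad\text{if }\psi\in D(L_3),\ \mean\psi=0 .
\end{align}

\begin{proof}[Proof of (\ref{eq:mainb})]
Take $x_0=y$. If $y-x>\ell_0/2$, then $d(x,y)\ge1/32$ and Lemma \ref{lem:relax} suffices. Otherwise $x=x(\xi)$, where $-1/2\le\xi<0$ and $|\xi|\asymp d(x,y)$.

The function $\rme^{\lambda t}(\psi_t-\mean{\psi_0})$ solves (\ref{eq:withP}) with $P=-\lambda$ and $g=0$. By Lemma \ref{lem:relax} it has $H\lesssim W(y)$. We apply Proposition \ref{prop:local} i) to it, with $p=q=\infty$ and $T=1/4$.

If $t\le\sqrt y/4$, take $t_0=0$ and $\tau=t/\sqrt y$. Let $s\le\gamma_0$ be equal to $\gamma_0$ on $[-1/2,1/2]$ and to $-4$ outside $(-1,1)$. Then $\norm{v(0)}_s\lesssim W(y)$ by (\ref{eq:hyp}). If $t>\sqrt y/4$, take $t_0=t-\sqrt y/4$ and $\tau=1/4$, and choose $s$ in the same way with $0$ in place of $\gamma_0$. Then $\norm{v(0)}_s\lesssim W(y)$ by Lemma \ref{lem:relax}.

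Since $a\ge8$ on $[-1/2,0]$, in both cases $s+\tau a\ge\gamma_t(y)$ there. Now (\ref{eq:sum}) gives the continuity on $(0,\infty)$ and the estimate, because $\sum_j\min(1,2^j|\xi|)2^{-j\gamma}\lesssim\omega_\gamma(|\xi|)$ uniformly for $0<\gamma\le2$.
\end{proof}

\subsection{Regularity at the Point Singularity}

Here we use a maximum principle for the derivative. For smooth $\phi\in L^1(\nu)$, define $\mcM$ by $\mcM(\sqrt x\,\phi')=\sqrt x\,(L_3\phi)'$. This makes sense because $L_3$ annihilates constants.

\begin{lemma}\label{lem:maxder}
If $w=\sqrt x\,\phi'\ge0$ everywhere and $w(x_*)=0$, then $\mcM w(x_*)\le0$.
\end{lemma}

\begin{proof}
Normalize $\phi(x_*)=0$. Then $\phi(y)=O(|y-x_*|^3)$ near $x_*$, and $(y-x_*)\phi(y)\ge0$. Let $0\le\chi_\delta\le1$ be a smooth cut-off at scale $\delta$ which equals one near $x_*$. Then $\chi_\delta\phi\to0$ in $C^2$ as $\delta\to0$, and so $(L_3(\chi_\delta\phi))'(x_*)\to0$ by (\ref{eq:localize}) and the formula (\ref{eq:A}) for $A$. For the remaining part, Lemma \ref{lem:kernel} i) gives
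\[
\big(L_3((1-\chi_\delta)\phi)\big)'(x_*)=-\int\partial_xK_3(x_*,y)\,(1-\chi_\delta(y))\,\phi(y)\,\rmd y\le0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of (\ref{eq:mainc}) and (\ref{eq:maina})]
By Lemma \ref{lem:relax} and the semigroup property, it suffices to prove (\ref{eq:mainc}) at a time $T\le1$, for smooth compactly supported data with $|\psi_0|\le W$. Put $\beta=1+2\alpha$ and fix $\beta'\in(\beta,3)$. We use Lemma \ref{lem:kernel} iii) with $s=1/2$, $(1-\beta)/2$ and $(1-\beta')/2$. It gives $c_1,C_1>0$ such that, on $(0,1]$,
\begin{align}\label{eq:Mpowers}
(\mcM+C_1)1\ge0,\qquad(\mcM+C_1)x^{-\beta/2}\ge c_1x^{-(\beta+1)/2},\qquad(\mcM+C_1)x^{-\beta'/2}\ge0 .
\end{align}

Let $\vphi$ be a smooth cut-off at scale $T^2$ which equals one on $[0,3T^2]$ and vanishes beyond $4T^2$. Put $w_s=\sqrt x\,(\vphi\psi_{T/2+s})'$ for $0\le s\le T/2$. For $t\ge T/2$ and $y\le4T^2$ we have $8t/\sqrt y\ge2$. Hence (\ref{eq:mainb}), with $\gamma_0=0$, and Lemma \ref{lem:relax} give $|w_s|\lesssim x^{-\beta/2}$. For $x\le T^2$, Lemma \ref{lem:kernel} ii) and (\ref{eq:Ksize}) give
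\begin{align}\label{eq:wsource}
|\partial_sw+\mcM w|\lesssim\sqrt x\int_{3T^2}^\infty|\partial_xK_3(x,y)|W(y)\,\rmd y\lesssim T^{-\beta-1}.
\end{align}

Let $\Theta_s(x)=(cs+\sqrt x)^{-\beta}$, where $c=c_1/(2\beta)$. We claim that, for a large $M$ independent of $T$ and for every $\vep>0$,
\[
w_s<\bar w_s:=\rme^{C_1s}\big(M\Theta_s+\vep x^{-\beta'/2}\big).
\]
For large $M$ this holds at $s=0$, and also for $x\ge T^2$. Since $\beta'>\beta$, it holds near $x=0$, uniformly in $s$. If the claim fails, there is therefore a first contact at some $s>0$ and $x_*\in(0,T^2)$.

As a function of $z=x^{-\beta/2}$, $\Theta_s$ has the derivative $(\sqrt x/(cs+\sqrt x))^{\beta+1}$, which decreases with $z$. Thus $\Theta_s$ is concave in $z$ and lies below its tangent at $x_*$:
\[
\Theta_s(x)\le A_*+B_*x^{-\beta/2},\qquad A_*\ge0,\qquad B_*=x_*^{(\beta+1)/2}D,\qquad D=(cs+\sqrt{x_*})^{-\beta-1}.
\]
Apply Lemma \ref{lem:maxder} to $\rme^{C_1s}(MA_*+MB_*x^{-\beta/2}+\vep x^{-\beta'/2})-w_s$. By (\ref{eq:Mpowers}), we obtain
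\[
\mcM w_s(x_*)\ge-C_1\bar w_s(x_*)+\rme^{C_1s}Mc_1D .
\]
Also $\partial_s\bar w_s(x_*)=C_1\bar w_s(x_*)-\frac12\rme^{C_1s}Mc_1D$. Combining these with (\ref{eq:wsource}), we find that at the point of contact
\[
0\le\partial_s(w-\bar w)\le CT^{-\beta-1}-\tfrac12Mc_1D .
\]
Since $D\gtrsim T^{-\beta-1}$, this is impossible for large $M$, and the claim follows.

The same argument applies to $-w$. Letting $\vep\to0$ and taking $s=T/2$, we get $\sqrt x\,|\psi_T'(x)|\lesssim T^{-\beta}$ on $(0,T^2]$, which is (\ref{eq:mainc}). In particular, $\psi_t$ extends continuously to the origin. For $x\ge\hat t^2$, (\ref{eq:maina}) is Lemma \ref{lem:relax}. For $x<\hat t^2$ it follows from that case and (\ref{eq:mainc}) with $y=\hat t^2$. This completes the proof of Theorem \ref{thm:global}.
\end{proof}

The square root in (\ref{eq:mainc}) is optimal as well. Let $\psi_0\in C_c^\infty(0,\infty)$ have a non-zero average, and suppose that $\psi_t(x)-\psi_t(0)=O(x^\theta)$ for some $\theta\in(1/2,1)$, locally uniformly in $t>0$. Then (\ref{eq:Ksize}) and (\ref{eq:mainc}) give $L_3\psi_t(x)=O(x^{\theta-1/2}\ln(1/x))$ as $x\to0$. Hence $\psi_t(0)$ is constant for $t>0$, and it equals $\mean{\psi_0}$ by (\ref{eq:maina}). This contradicts $|\psi_t(0)|\le t\norm{L_3\psi_0}_\infty$.

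\section{Solutions of the Nonlinear Equation in a Weighted Banach Space}\label{sec:nonlinear}

In this section we state the stability theorem, and then three lemmas. We prove the theorem on the basis of the lemmas, and finally prove the lemma which uses the smoothing estimates. The other two are computations, done in Appendix \ref{app:collision}.

Fix $0<\gamma<1/4$ and $0<\mu<1/2$. For $x>0$ and $0<r\le\ell(x)$, put
\[
m(x)=\frac{\rme^{-(1-\mu)x}}{x},\qquad\Omega(x,r)=r^\gamma\Big(1+\frac{\ln(\ell(x)/r)}{1+x}\Big)^{-1},\qquad\delta_r\phi(x)=\phi(x+r)-\phi(x).
\]
The space $X$ of solutions and the space $Y$ of sources consist of functions $h=m\phi$, with the norms
\[
\norm h_X=\sup_x|\phi(x)|+\sup_{x,r}\frac{|\delta_r\phi(x)|}{\Omega(x,r)},\qquad
\norm h_Y=\sup_x\frac{|\phi(x)|}{\varpi(x)\ell(x)^\gamma}+\sup_{x,r}\frac{|\delta_r\phi(x)|}{\varpi(x)r^\gamma}.
\]
The space $X$ is essentially a weighted H\"older space: for $\gamma<\gamma_1\le1$,
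\begin{align}\label{eq:XHolder}
\norm{h/m}_{C^\gamma[0,\infty)}\lesssim\norm h_X\lesssim\norm{h/m}_{C^{\gamma_1}[0,\infty)} .
\end{align}
In particular $\fbec\in X$. The functionals $\rho$ and $e$ are bounded on $X$ and on $Y$.

For $\psi=h/R$ we use the spaces $\tX=R^{-1}X$ and $\tY=R^{-1}Y$, with the transported norms. Their weight is $V=m/R\asymp\rme^{\mu x}(1+x)^{-2}$, which is admissible in Lemma \ref{lem:kernel}. Since $|V'|\lesssim V$ and $r\lesssim\Omega(x,r)$, a bound in $\tX$ is equivalent to $|\psi|\lesssim V$ together with $|\delta_r\psi|\lesssim V\Omega$, and similarly for $\tY$. As $\mu<1/2$, we have $\varpi V\in L^2(\nu)$. Hence $\tY\subset L^2(\nu)$ and, by (\ref{eq:Ksize}), $\tX\subset D(L_3)$.

By a \emph{classical solution} of (\ref{eq:nonlin}) we mean a family $f_t$ which is bounded in $X$ on finite time intervals, is continuously differentiable in $t$ for each $x>0$, and satisfies the equation pointwise. Let
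\[
\lambda_*=\inf\big\{(\psi,L\psi):\ \psi\in\tX,\ \mean\psi=0,\ (\psi,\psi)=1\big\}
\]
be the gap of the full linearized operator.

\begin{theorem}\label{thm:nonlinear}
Let $\bn>0$. Then $\lambda_*>0$, and for each $\lambda\in(0,\lambda_*)$ there are $\vep,C>0$ with the following property. If $e[f_0]=e[\fbec]$ and $\norm{f_0-\fbec}_X\le\vep$, then (\ref{eq:nonlin}) has exactly one classical solution on $[0,\infty)$ with initial datum $f_0$, and
\[
\norm{f_t-\fbec}_X+|n(t)-\bn|\le C\rme^{-\lambda t}\norm{f_0-\fbec}_X,\qquad t\ge0 .
\]
The solution conserves energy and satisfies $n'(t)=-n(t)\rho[\mcC_3[f_t]]$. If $f_0\ge0$, then $f_t\ge0$ for all $t$.
\end{theorem}

By (\ref{eq:XHolder}), $xf_t(x)=a(t)+O(x^\gamma)$ at the origin, where $a(t)\to1$ exponentially. Thus these solutions have the form considered in \cite{Spohn}, and they solve the coupled system of \cite{ST}.

\begin{lemma}\label{lem:collision}
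i) $\mcC_3$ and $\mcC_4$ are continuous polynomial maps from $X$ to $Y$, and $e[\mcC_3[f]]=e[\mcC_4[f]]=\rho[\mcC_4[f]]=0$ for $f\in X$. Multiplication by $\sqrt x$ is bounded from $X$ to $Y$.

ii) We have $L_4=\rho[\fbec]\sqrt x+K_4$, where for every $\delta>0$
\[
\norm{K_4\psi}_{\tY}+\norm\psi_{\tY}\le\delta\norm\psi_{\tX}+C_\delta\norm\psi_{L^2(\nu)}.
\]

iii) $(\psi,L_4\psi)\ge0$ for all $\psi\in\tX$.
\end{lemma}

\begin{lemma}\label{lem:maxreg}
Let $P=1+b_1\sqrt x$ with $0\le b_1\le\bar b$, and let $0<T\le\infty$. Suppose that $\psi$, $P\psi$ and $g$ are continuous from $[0,T)$ to $L^2(\nu)$, and that $\partial_t\psi+L_3\psi=g-P\psi$ holds in the Duhamel-integrated sense with respect to $S(t)$. Then, uniformly in $b_1$ and $T$,
\[
\sup_t\norm{\psi_t}_{\tX}\lesssim\norm{\psi_0}_{\tX}+\sup_t\norm{g_t}_{\tY}.
\]
\end{lemma}

\begin{lemma}\label{lem:positive}
Let $f$ be a classical solution such that $n(t)\ge0$, $\rho[f_t]\ge0$, and $f_t>0$ on $(0,1]$, for all $t$. If $f_0\ge0$, then $f_t\ge0$ for all $t$.
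\end{lemma}

\subsection{Global Solutions: The Proof of Theorem \ref{thm:nonlinear}}

The positivity of $\lambda_*$ follows from (\ref{eq:gap}) and Lemma \ref{lem:collision} iii). Dividing (\ref{eq:pert}) by $\bn$ and rescaling time, we may assume that $L=L_3+\bn^{-1}L_4$. The numbers $\lambda$ and $\lambda_*$ are rescaled accordingly.

Fix $0<\gamma'<\gamma$ and $\mu<\mu'<1/2$, and denote the corresponding spaces by $X'$ and $Y'$. By (\ref{eq:XHolder}), $X$ embeds compactly in $X'$. Consider a path which is bounded in $\tX$ and is continuous either pointwise or in $L^2(\nu)$. It is then continuous in $\tX'$. Its images under $L_3$, $L_4$ and $Q$ are therefore continuous in $\tY'$, and hence in $L^2(\nu)$. By Lemma \ref{lem:collision} i) they have zero average.

Let $\mathcal Y$ be the Banach space of continuous maps $g:[0,\infty)\to L^2(\nu)$ with $\mean{g_t}=0$ and finite norm $\sup_t\norm{g_t}_{\tY}$. Let $\mathcal X$ consist of the $C^1$ maps $\phi:[0,\infty)\to L^2(\nu)$ with $\mean{\phi_t}=0$ and finite norm $\sup_t\norm{\phi_t}_{\tX}+\norm{\partial_t\phi}_{\mathcal Y}$.

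\smallskip
\emph{The linear problem.} For $0\le\lambda<\lambda_*$ and $0\le\theta\le1$, put
\[
M_\theta=\theta(L-\lambda)+(1-\theta)(L_3+1).
\]
We show that $\phi\mapsto(\phi_0,\partial_t\phi+M_\theta\phi)$ is an isomorphism from $\mathcal X$ onto $\{\phi_0\in\tX:\mean{\phi_0}=0\}\times\mathcal Y$.

Let $\phi\in\mathcal X$ and $g=\partial_t\phi+M_\theta\phi$. Since $(\phi_t,M_\theta\phi_t)\ge\min(\lambda_*-\lambda,1)(\phi_t,\phi_t)$, the energy estimate gives
\[
\sup_t\norm{\phi_t}_{L^2(\nu)}\lesssim\norm{\phi_0}_{L^2(\nu)}+\sup_t\norm{g_t}_{L^2(\nu)}.
\]
With $b_1=\theta\rho[\fbec]/\bn$, the equation can also be written as
\[
\partial_t\phi+L_3\phi+(1+b_1\sqrt x)\phi=g+\theta\big(1+\lambda-\bn^{-1}K_4\big)\phi .
\]
Apply Lemma \ref{lem:maxreg}, estimate the last term by Lemma \ref{lem:collision} ii) with $\delta$ small, and use the energy estimate. The result is
\begin{align}\label{eq:apriori}
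\norm\phi_{\mathcal X}\lesssim\norm{\phi_0}_{\tX}+\norm g_{\mathcal Y},
\end{align}
uniformly in $\theta$; the time derivative is bounded by the equation. The same proof gives (\ref{eq:apriori}) on every finite time interval, with the same constant.

For $\theta=0$ the map is onto. Indeed, the Duhamel formula for $L_3+1$ gives a solution with zero average. It is bounded in $\tX$ by Lemma \ref{lem:maxreg}, and hence belongs to $\mathcal X$. By the method of continuity \cite[Theorem 5.2]{GT}, the map is onto for $\theta=1$ as well.

\smallskip
\emph{Existence.} For $\phi_t=\rme^{\lambda t}\psi_t$, equation (\ref{eq:pert}) reads $\partial_t\phi+M_1\phi=\rme^{\lambda t}Q[\rme^{-\lambda t}\phi]$. The condition on the energy means that $\mean{\phi_0}=0$. By Lemma \ref{lem:collision} i), on the unit ball of $\tX$,
\begin{align}\label{eq:Qlip}
\norm{Q[\psi]-Q[\psi']}_{\tY}\lesssim\big(\norm\psi_{\tX}+\norm{\psi'}_{\tX}\big)\norm{\psi-\psi'}_{\tX}.
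\end{align}
If $\vep$ is small, the contraction principle gives a solution with $\norm\phi_{\mathcal X}\lesssim\norm{\psi_0}_{\tX}$. Its time derivative is bounded in $\tY$ and continuous in $L^2(\nu)$, and hence pointwise continuous. Thus $f=\fbec+R\psi$ is a classical solution. It conserves energy and satisfies the asserted bound. Applying $\rho$ to (\ref{eq:nonlin}), whose right side is continuous in $Y'$, gives the equation for $n$. For small $\vep$, Lemma \ref{lem:positive} applies and gives positivity.

\smallskip
\emph{Uniqueness.} Every classical solution is continuous in $X'$. The corresponding $\psi$ is therefore $C^1$ in $L^2(\nu)$, and its average is constant. We use (\ref{eq:apriori}) on finite intervals, with $\lambda=0$, and (\ref{eq:Qlip}), both in the primed spaces. They give $\vep'>0$ such that two solutions with the same datum agree as long as both remain within $X'$-distance $\vep'$ of $\fbec$. Decrease $\vep$ so that the solution constructed above remains within distance $\vep'/2$. Any other solution agrees with it up to the first time at which its distance reaches $\vep'$, and so there is no such time. \qed

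\subsection{Maximal Regularity: The Proof of Lemma \ref{lem:maxreg}}

By Lemma \ref{lem:collision}, $L_3+P$ is bounded from $\tX$ to $\tY$. Subtracting $\psi_0$ from the solution, we may assume that $\psi_0=0$. We normalize $\sup_t\norm{g_t}_{\tY}=1$, and extend $\psi$ and $g$ by zero to negative times. Put $\alpha=1/2-\gamma$ and $\hat s=\min(s,1)$. Then $|g_t|\lesssim x^{-\alpha}+\sqrt x\,V$.

\smallskip
\emph{Step 1: the size of $\psi$.} Let $\Psi_t=\int_0^t\rme^{-s}S(s)|g_{t-s}|\,\rmd s$. Both $\psi$ and $\Psi$ lie in $H^1_\loc(L^2(\nu))\cap L^2_\loc(D(L_3))$, because $L_3$ is self-adjoint and non-negative. The function $w=\pm\psi-\Psi$ satisfies
\[
\partial_tw+L_3w+w=\pm g-|g|\mp b_1\sqrt x\,\psi,
\]
and the right side is non-positive where $w>0$. Testing with the positive part $w_+$ and using $\mcE(w,w_+)\ge0$ gives $w_+=0$. Hence
\[
|\psi_t|\le\Psi_t\lesssim(1+L_3)^{-1}\big(x^{-\alpha}+\sqrt x\,V\big).
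\]
By Lemma \ref{lem:kernel} iv), $(1+L_3)(V+C)\ge c\sqrt x\,V$. By (\ref{eq:maina}), with $\mu/2$ in place of $\mu$, we have $S(s)x^{-\alpha}\lesssim\hat s^{-2\alpha}V$. As $2\alpha<1$, it follows that $|\psi_t|\lesssim V$.

\smallskip
\emph{Step 2: the origin.} We have $\psi_t=\int_0^t\rme^{-s}S(s)(g-b_1\sqrt x\,\psi)_{t-s}\,\rmd s$, and by Step 1 the source is $O(x^{-\alpha}+\rme^{\mu x})$. For $x<y\le1$, the estimates (\ref{eq:maina}) and (\ref{eq:mainc}) give
\[
|\psi_t(x)-\psi_t(y)|\lesssim\int_0^\infty\rme^{-s}\hat s^{-2\alpha}\min(1,\sqrt y/\hat s)\,\rmd s\lesssim y^{1/2-\alpha}=y^\gamma .
\]
Thus $\psi_t(0)$ exists and $|\psi_t-\psi_t(0)|\lesssim\ell^\gamma V$.

Let $x_0\le1$. By (\ref{eq:Ksize}), $H[\psi_t-\psi_t(0)]\lesssim x_0^\gamma$. Fix $\vphi\in C_c^\infty(-1,1)$ with integral one, and put $\bar\psi(t)=\int\vphi(\xi)\psi_t(x(\xi))\,\rmd\xi$. Then $\bar\psi(t)=\psi_t(0)+O(x_0^\gamma)$. Since $L_3\psi_t=L_3(\psi_t-\psi_t(0))$, testing (\ref{eq:localize}), without potential, against $\vphi$ shows that $L_3\psi_t$ contributes $O(x_0^{\gamma-1/2})$ to $\bar\psi'(t)$. So does $g-P\psi$. Consequently $|\psi_s(0)-\psi_t(0)|\lesssim x_0^\gamma$ if $|s-t|\le\sqrt{x_0}$, and
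\begin{align}\label{eq:osc}
|\psi_s(y)-\psi_t(0)|\lesssim\big(x_0^\gamma+\ell(y)^\gamma\big)V(y),\qquad t-\sqrt{x_0}\le s\le t .
\end{align}

\smallskip
\emph{Step 3: the differences.} Fix $t$ and $x_0$, and use Proposition \ref{prop:local} ii) with $t_0=t-\sqrt{x_0}$. If $x_0>1$, apply it to $\psi$. If $x_0\le1$, apply it to $\psi-\psi_t(0)$, whose source is $g-P\psi_t(0)$. By Step 1, Lemma \ref{lem:kernel} ii), (\ref{eq:osc}) and the definition of $Y$, in both cases
\[
\norm{v(0)}_\infty+H+(1+x_0)^{-1}\sup_\tau\norm{G(\tau)}_{C^\gamma}\lesssim\ell(x_0)^\gamma V(x_0).
\]
We obtain $|\delta_r\psi_t(x_0)|\lesssim V(x_0)\Omega(x_0,r)$ for $r\le\ell_0/2$. For $\ell_0/2<r\le\ell(x_0)$, this bound is contained in Steps 1 and 2. \qed

\appendix
\section*{Appendices:}
\renewcommand{\thesection}{\Alph{section}}

\section{Computations for the Kernel $K_3$}\label{app:kernel}

Let $M=\max(x,y)$ and $r=|x-y|$. The kernel of \cite{BL}, multiplied by the density of $\nu$ at $x$, is
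\[
4xy\,\rme^{-\min(x,y)}\fbec(r)\ftbec(M)\ftbec(x+y)(1+\rme^{-M}).
\]
We have $\rme^{-\min(x,y)}\fbec(r)=\rme^{-M}\ftbec(r)$ and $1+\fbec(r)+\fbec(x+y)=\ftbec(r)\ftbec(x+y)(1-\rme^{-2M})$. The expression therefore equals $xy\,(1+\fbec(r)+\fbec(x+y))/\sinh^2(M/2)$, which gives (\ref{eq:K3}). We also note that
\begin{align}\label{eq:cosh}
1+\fbec(r)+\fbec(x+y)=\frac{\sinh M}{|\cosh x-\cosh y|}.
\end{align}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
i) For $y<x$, (\ref{eq:K3}) visibly decreases with $x$. For $y>x$, by (\ref{eq:cosh}), the dependence on $x$ is through $x^{-3/2}\sinh^2(x/2)/(\cosh y-\cosh x)$, which increases.

ii) Each factor in (\ref{eq:K3}) obeys the derivative bound, since $|\fbec^{(n)}|\lesssim\ell^{-n}\fbec$. For the integrals we use (\ref{eq:Ksize}) in the region $|y-x|\ge c\ell(x)$. If $x\le1$, the kernel is comparable to $yx^{-5/2}$ for $y<x$, to $\sqrt x\,y^{-2}$ for $x<y\le2$, and to $\sqrt x\,y\rme^{-y}$ for $y>2$. If $x\ge1$, it is comparable to $yx^{-3/2}\min(1,\rme^{x-y})$. Integration gives both claims.

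iii) Let $K_0(x,y)=8x^{-1/2}\min(x,y)/|x^2-y^2|$. Scaling, and the substitution $y\to1/y$ on $(1,\infty)$, give
\[
\int_0^\infty K_0(x,y)(x^s-y^s)\,\rmd y=\sigma_sx^{s-1/2},\qquad\sigma_s=8\int_0^1\frac{(1-y^{-s})(1-y^{1+s})}{1-y^2}\,\rmd y .
\]
This is positive for $-1<s<0$. By (\ref{eq:cosh}),
\[
\frac{K_3}{K_0}=\frac{M^2\sinh^2(x/2)}{x^2\sinh^2(M/2)}\cdot\frac{\sinh M}{2M}\cdot\frac{x^2-y^2}{\cosh x-\cosh y}.
\]
On either side of the diagonal, this is the restriction of a smooth function of $(x^2,y^2)\in[0,\infty)^2$ which equals one on the diagonal. Thus $K_3-K_0$ is, on either side, $x^{-1/2}\min(x,y)$ times a smooth function. For $x\le1$ and $y\ge3$, both kernels and their images under $x\partial_x$ are $O(\sqrt x\,y^{-2})$. Hence
\[
|K_3-K_0|+x|\partial_x(K_3-K_0)|\lesssim\sqrt x\,(1+y)^{-2},\qquad x\le1,\ y\ne x.
\]
The bounds for $E_s=\int(K_3-K_0)(x^s-y^s)\rmd y$ follow. The jump of the kernel at $y=x$ does not contribute to $E_s'$, because $x^s-y^s$ vanishes there.

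iv) For $x\ge1$, the region $|y-x|\le1/2$ contributes $O(x^{-1/2}W)$ to $L_3W$. By ii), $L_3W\ge(c\sqrt x-Cx^{-1/2})W$ there, and the same holds for $V$. On $(0,1]$, $L_3V$ is bounded by (\ref{eq:Ksize}), and $L_3x^{-\alpha}$ is given by iii). Both inequalities follow.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:localize}]
Fix an even $\zeta\in C_c^\infty(-1,1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1/2,1/2]$. We split $K_3$ by means of the factor $\zeta((y-x)/\ell_0)$.

For the near part, put $k(\xi,z)=\sqrt{x_0}\,\ell_0|z|K_3(x,x+\ell_0z)$, where $x=x(\pi(\xi))$. Since $r\fbec(r)$ is smooth at $r=0$, (\ref{eq:K3}) shows that $k$ is smooth on each of the sets $\R\times[0,1]$ and $\R\times[-1,0]$. All its derivatives there are bounded uniformly in $x_0$, and $k(\xi,0\pm)=a(\xi)/2$.

For the far part, put $K_{\rm far}=(1-\zeta((y-x)/\ell_0))K_3$ and $\Pi(x)=\int K_{\rm far}\,\rmd y$. By Lemma \ref{lem:kernel} ii), $\Pi(x_0)\asymp\varpi(x_0)$. Thus $\kappa=\sqrt{x_0}(\Pi+P)(x_0)\asymp1+x_0$, provided that $\lambda_0$ is small. We claim that
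\[
c(\xi)=\sqrt{x_0}\,(\Pi+P)(x(\pi(\xi)))-\kappa
\]
is uniformly bounded together with its derivatives. This is clear for the contribution of $P$. For $x_0\le2$, it follows from Lemma \ref{lem:kernel} ii). For $x_0>2$, subtract from $K_3$ the function equal to $4yx^{-3/2}$ for $y<x$ and to zero for $y>x$. On the support of $K_{\rm far}$, the remainder and its $x$-derivatives are $O(x^{-1/2}\rme^{-|x-y|/2})$. The subtracted term contributes $2\sqrt x-c'x^{-1/2}+c''x^{-3/2}$ to $\Pi$, with absolute constants $c',c''$. All derivatives of $\Pi$ are therefore $O(x_0^{-1/2})$, as claimed.

Define
\begin{align}\label{eq:A}
Au(\xi)=\int\zeta(z)\frac{k(\xi,z)}{|z|}\big(u(\xi)-u(\xi+z)\big)\,\rmd z+c(\xi)u(\xi).
\end{align}
Then the identity in (\ref{eq:localize}) holds with
\[
F(\xi)=\sqrt{x_0}\,\chi(\xi)\int K_{\rm far}(x(\xi),y)\psi(y)\,\rmd y+\int\zeta(z)k(\xi,z)\frac{\chi(\xi)-\chi(\xi+z)}{|z|}\,\psi(x(\xi+z))\,\rmd z .
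\]
This is immediate for $\psi\in C_c^\infty$, and it extends to $L^1(\nu)$ by continuity. The first term is $O(H[\psi])$ in every $C^N$, by Lemma \ref{lem:kernel} ii). The second has a bounded kernel. For $|\xi|\le3/2$ this kernel vanishes when $|z|\le1/2$, so it is smooth there. This proves the bounds for $F$.

The symbol of $A$ is $a(\xi)\Lambda(p)+A_0(\xi,p)$, where
\[
\Lambda(p)=\int_0^1\zeta(z)\frac{1-\cos pz}{z}\,\rmd z,\qquad A_0(\xi,p)=c(\xi)+\int\zeta(z)\frac{k(\xi,z)-a(\xi)/2}{|z|}(1-\rme^{{\rm i}pz})\,\rmd z .
\]
The density in the last integral is smooth up to $z=0$ from both sides. Integration by parts shows that $A_0$ is uniformly bounded in $S^0_{1,0}$. Likewise $\Lambda'(p)=\int_0^1\zeta(z)\sin(pz)\rmd z$ differs from $1/p$, for $|p|\ge1$, by a function which decreases rapidly with all its derivatives.

It follows that the symbols of $(A-(k\ln2)a)\tilde\Delta_k$ are uniformly bounded in $S^0_{1,0}$. They are supported where $1+|p|\asymp2^k$, so their kernels are $O(2^k(1+2^k|\xi-\eta|)^{-N})$. The identity in (\ref{eq:diag}) holds with
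\begin{align*}
T_{jk}&=\big(\Delta_jA-(j\ln2)a\Delta_j\big)\tilde\Delta_k\\
&=\Delta_j\big(A-(k\ln2)a\big)\tilde\Delta_k+(\ln2)\big(k[\Delta_j,a]+(k-j)a\Delta_j\big)\tilde\Delta_k .
\end{align*}
For $|j-k|\le4$ the second expression gives the kernel bound, since the commutator with the Lipschitz function $a$ gains a factor $2^{-j}$.

For $|j-k|\ge5$ we have $T_{jk}=\Delta_jA\tilde\Delta_k$. The frequency supports of $\Delta_j$ and $\tilde\Delta_k$ are then at a distance $\gtrsim2^{\max(j,k)}$, so only the part of the symbol of $A$ with $\xi$-frequencies $\gtrsim2^{\max(j,k)}$ contributes. By smoothness in $\xi$, each $S^1_{1,0}$-seminorm of this part is $O(2^{-n\max(j,k)})$ for every $n$. The kernel is therefore $O(2^{-n\max(j,k)}(1+|\xi-\eta|)^{-N})$ for all $n$ and $N$, which implies (\ref{eq:diag}).
\end{proof}

\section{Computations for the Nonlinear Collision Operators}\label{app:collision}

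Put $b=1-\mu$. We have $|\delta_rm|\lesssim mr/\ell$ and $r/\ell\lesssim\ell^{-\gamma}\Omega$. Hence $\norm h_X\le1$ implies $|\delta_rh|\lesssim m\ell^{-\gamma}\Omega$. Also, a bound in $Y$ is equivalent to
\begin{align}\label{eq:Ycrit}
|h|\lesssim\varpi\ell^\gamma m,\qquad|\delta_rh|\lesssim\varpi r^\gamma m\quad\text{for }r\le\ell/4 .
\end{align}
In particular, the maps $h\mapsto\sqrt x\,h$ and $h\mapsto x^{-1/2}\int_x^\infty h$ are bounded from $X$ to $Y$.

\subsection{The Three-Wave Part of Lemma \ref{lem:collision}}

Folding the first integral in (\ref{eq:C3}) at $y=x/2$ and collecting terms gives
\begin{align}
\mcC_3[f](x)&=\frac4{\sqrt x}\Big(B(f,f)(x)+\int_x^\infty f(z)\,\rmd z-\frac x2f(x)\Big),\label{eq:C3B}\\
B(h,k)(x)&=\int_{-x/2}^{x/2}h(|z|)\big(k(x+z)-k(x)\big)\rmd z+\int_{x/2}^\infty h(z)k(x+z)\,\rmd z-2k(x)\int_{x/2}^xh(z)\,\rmd z.\nonumber
\end{align}
Let $\norm h_X,\norm k_X\le1$. By (\ref{eq:Ycrit}) we must show that
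\begin{align}\label{eq:Bgoal}
|B(h,k)|\lesssim(1+x)\ell^\gamma m,\qquad|\delta_rB(h,k)|\lesssim(1+x)r^\gamma m\quad\text{for }r\le\ell/4 .
\end{align}
Accounting for the displacement of the limits of integration, we have
\begin{align}\label{eq:Bdiff}
|\delta_rB(h,k)(x)-B(h,\delta_rk)(x)|\lesssim r\sup_{z\ge x/2}|h(z)|\sup_{y\ge x/2}|k(y)| .
\end{align}
In the region $|z|\le\ell(x)/2$, the double difference $\delta_rk(x+z)-\delta_rk(x)$ can be estimated by using the smaller of the two increments $|z|$ and $r$. The resulting integrals satisfy
\begin{align}\label{eq:dini}
\int_0^{\ell}\Omega(x,z)\frac{\rmd z}z\lesssim\ell^\gamma,\qquad
\int_0^{\ell}\Omega(x,\min(z,r))\frac{\rmd z}z\le\frac{r^\gamma}\gamma+\Omega(x,r)\ln\frac\ell r\lesssim(1+x)r^\gamma .
\end{align}
This is where the logarithm in $\Omega$ is needed.

Suppose first that $x\ge1$. The region $|z|\le1/2$ is covered by (\ref{eq:dini}). The right side of (\ref{eq:Bdiff}) is at most $rm(x/2)^2\lesssim rm(x)$. For the remaining terms use $|k|\le m$, $|\delta_rk|\lesssim r^\gamma m$ on $[1/2,\infty)$, and
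\begin{align}\label{eq:conv}
\int_{z\ge-x/2,\ |z|\ge1/2}m(|z|)\big(m(x+z)+m(x)\big)\,\rmd z\lesssim\ln(2+x)\,m(x).
\end{align}

Suppose next that $x<1$. Here there is a cancellation:
\[
B(1/x,1/x)=x^{-1}\big(\ln\tfrac43+\ln3-2\ln2\big)=0 .
\]
Write $h=a_h/x+h_1$ and $k=a_k/x+k_1$, where $a_h$ and $a_k$ are the limits of $xh$ and $xk$ at the origin. Then $B(h,k)=B(h_1,k)+B(a_h/x,k_1)$. Each of these two pairs of arguments $(\hat h,\hat k)$ satisfies, on all of $(0,\infty)$,
\[
|\hat h(z)|\lesssim z^{\eta-1},\qquad|\hat k(y)|\lesssim y^{\gamma-\eta-1},\qquad|\delta_r\hat k(y)|\lesssim y^{-\eta-1}\Omega(y,r),
\]
with $\eta=\gamma$ for the first pair and $\eta=0$ for the second. By (\ref{eq:dini}), $|B(\hat h,\hat k)|\lesssim x^{\gamma-1}$ and $|B(\hat h,\delta_r\hat k)|\lesssim r^\gamma/x$. The error in (\ref{eq:Bdiff}) is $O(rx^{\gamma-2})=O(r^\gamma/x)$. This proves (\ref{eq:Bgoal}).

For $z<y$ we have $|J(y,z)|\le|f(z)||f(y)-f(y+z)|+|f(y+z)|(1+|f(y)|)$. Hence $(y+z)|J(y,z)|$ is integrable on $(0,\infty)^2$ when $f\in X$. By Fubini's theorem and the symmetry of $J$,
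\[
e[\mcC_3[f]]=2\iint(z-y)J(y,z)\,\rmd y\,\rmd z=0 .
\]

Finally, let us confirm that the linearization computed in \cite{BL} is valid on $X$. By (\ref{eq:C3B}), the kernel of $D\mcC_3[\fbec]$ off the diagonal is $4x^{-1/2}$ times
\[
\fbec(x-y)+\fbec(x+y)-2\fbec(x)\quad(y<x),\qquad1+\fbec(y-x)+\fbec(x+y)\quad(y>x).
\]
By (\ref{eq:cosh}) the kernel equals $R(x)K_3(x,y)/R(y)$. Also $D\mcC_3[\fbec]R=0$, since $\mcC_3$ vanishes on all dilations of $\fbec$. Applying the derivative to $R\,(\psi-\psi(x))$ at the point $x$ now gives (\ref{eq:lin}).

\subsection{The Four-Wave Part of Lemma \ref{lem:collision}}

Put $I=\min_j\sqrt{x_j/x_0}$. The bracket in (\ref{eq:C4}) equals $f_2f_3(1+f_0+f_1)-f_0f_1(1+f_2+f_3)$. Any two of $x_1,x_2,x_3$ may serve as integration variables. Integrating the term $f_0f_1$ over $x_2$ gives
\[
\int_0^{x_0+x_1}I\,\rmd x_2=\sqrt{x_0x_1}+q(x_0,x_1),\qquad
q(x,y)=\begin{cases}y^{3/2}/(3\sqrt x),&y\le x,\\ y+x/3-\sqrt{xy},&y\ge x,\end{cases}
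\]
and $0\le q(x,y)\le x^{-1/4}y^{5/4}$. Thus
\begin{align}\label{eq:C4split}
\mcC_4[f]=-\rho[f]\sqrt x\,f+\mathcal R[f],
\end{align}
where $\mathcal R$ is a signed sum of bilinear and trilinear maps $\mathcal T$. These come from $f(x)\int q(x,y)f(y)\rmd y$ and from the five other monomials. Each of them has a non-negative kernel and satisfies
\begin{align}\label{eq:dilation}
\mathcal T(h_1,h_2,\dots)(\theta x)=\theta^2\,\mathcal T(h_1(\theta\,\cdot),h_2(\theta\,\cdot),\dots)(x),\qquad\theta>0 .
\end{align}

Let $m_\eta=(1+x)^\eta m$, with $0\le\eta\le1/4$. We claim that
\begin{align}\label{eq:Tsup}
\mathcal T(m_\eta,m_\eta,\dots)\lesssim x^{-1/4}(1+x)^{1/8+2\eta}\,m .
\end{align}
Since $I\le1$, we have $I\le I^{1/2}\le x_0^{-1/4}(x_ix_j)^{1/8}$ for any $i,j$. As $y^{1/8}m_\eta(y)$ is integrable, this and the bound for $q$ settle all terms which contain $f_0$. The other two terms come from $f_2f_3(1+f_1)$. By symmetry we may restrict them to $x_2\le x_3$. Then $x_3\ge x_0/2$, and
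\[
m_\eta(x_2)m_\eta(x_3)\le2m(x_0)\,x_2^{-1}\rme^{-bx_1}(1+x_0+x_1)^{2\eta}.
\]
Use the bound for $I$ with $(i,j)=(1,2)$, and integrate first over $0<x_2<x_0+x_1$ and then over $x_1$. This proves (\ref{eq:Tsup}).

Let $Z$ be the space with the norm
\[
\norm h_Z=\sup_x\frac{|h(x)|}{m_{1/4}(x)}+\sup_{x,\ 1<\theta\le2}\frac{|h(\theta x)-h(x)|}{(\theta-1)^\gamma m_{1/4}(x)} .
\]
The weight $m_{1/4}$ is decreasing. For arguments in the unit ball of $Z$, (\ref{eq:dilation}), multilinearity and (\ref{eq:Tsup}) therefore give
\[
|\mathcal T|+(x/r)^\gamma|\delta_r\mathcal T|\lesssim x^{-1/4}(1+x)^{5/8}m\lesssim\varpi\ell^\gamma m .
\]
By (\ref{eq:Ycrit}), $\mathcal R$ is a continuous polynomial map from $Z$ to $Y$. For the same reason $Z\subset Y$.

We next compare $Z$ with $X$. Since $m(x)-m(\theta x)\le m(x)((\theta-1)(1+x))^\gamma$, for $h=m\phi$ we have
\[
\norm h_Z\lesssim\sup_x(1+x)^{\gamma-1/4}|\phi(x)|+\sup_{x,\theta}\frac{|\phi(\theta x)-\phi(x)|}{(\theta-1)^\gamma(1+x)^{1/4}} .
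\]
Let $\norm h_X=1$. By (\ref{eq:XHolder}) the last quotient is $O(x^\gamma(1+x)^{-1/4})$. Hence $X\subset Z$, and the quotient is uniformly small for small and for large $x$. On a compact subset of $(0,\infty)$ it is uniformly small when $\theta$ is near one, because of the logarithm in $\Omega$. The first expression is uniformly small for large $x$. For each $\delta>0$ there is therefore $M$ such that $\norm h_Z\le\delta/2+C_M\sup_{[0,M]}|\phi|$. Interpolating the last supremum between $C^\gamma$ and $L^2(\nu)$, we get for all $h\in X$
\[
\norm h_Z\le\delta\norm h_X+C_\delta\norm{h/R}_{L^2(\nu)} .
\]

By (\ref{eq:C4split}), $\mcC_4$ is a continuous polynomial map from $X$ to $Y$. Moreover $L_4=\rho[\fbec]\sqrt x+K_4$, where
\[
RK_4\psi=\rho[h]\sqrt x\,\fbec-D\mathcal R[\fbec]h,\qquad h=R\psi .
\]
The $Y$-norm of this expression is $O(\norm h_Z)$, which proves ii).

By (\ref{eq:Tsup}), the triple integrals defining $\rho[\mcC_4[f]]$, $e[\mcC_4[f]]$ and $(\psi,L_4\psi)$ converge absolutely; for the last one we use $\mu<1/2$. We may thus symmetrize them in $x_0,\dots,x_3$. The first two vanish. With $u_j=x_j\psi(x_j)$ and $f=\fbec$, the third becomes
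\[
\frac14\int\rmd x_0\rmd x_2\rmd x_3\,\min_j\sqrt{x_j}\ f_0f_1\tilde f_2\tilde f_3\,(u_0+u_1-u_2-u_3)^2\ge0 ,
\]
where the integral is over the region in which all $x_j>0$. This completes the proof of Lemma \ref{lem:collision}. \qed

\subsection{Positivity: The Proof of Lemma \ref{lem:positive}}

We work on a finite time interval. Let $\check m$ be the weight $m$ with $\mu$ replaced by some $\mu'\in(\mu,1/2)$, and put
\[
N(t)=\sup_x\frac{\max(-f_t(x),0)}{\check m(x)} .
\]
Only $x>1$ contributes, and there $|\partial_tf|\lesssim\varpi m\lesssim\check m$. Hence $N$ is Lipschitz. If $N(t)>0$, the supremum is attained at some $x>1$, since $m/\check m\to0$ at infinity. At this point we divide the terms of (\ref{eq:C3B}) and (\ref{eq:C4split}) into three groups.

First, $f(|z|)>0$ for $|z|\le1/2$, and so the singular integral satisfies
\[
\int_{|z|\le1/2}f(|z|)\big(f(x+z)-f(x)\big)\rmd z\ge-N\int_{|z|\le1/2}f(|z|)\,|\check m(x+z)-\check m(x)|\,\rmd z\ge-CN\check m(x).
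\]

Second, consider the other terms which contain the factor $f(x)$. The term $-(2n+\rho[f])\sqrt x\,f(x)$ is non-negative. The rest have bounded coefficients, by the proof of (\ref{eq:Tsup}) and the integrability of $m$ on $[1/2,\infty)$.

Third, the remaining terms are integrals of products of values of $f$ against non-negative kernels. If such a product is negative, one of its factors is bounded in absolute value by $N\check m$, and the others by $C\check m$. We use (\ref{eq:conv}) and (\ref{eq:Tsup}) for $\check m$, with $\eta=0$, together with $\int_x^\infty\check m\lesssim\check m(x)$. They show that these terms contribute at least $-CN\check m(x)$.

Thus $\partial_tf_t(x)\ge-CN(t)\check m(x)$. It follows that $N'\le CN$ almost everywhere. Since $N(0)=0$, we conclude that $N=0$. \qed

\end{document}
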